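\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\del{\partial}
\newcommand\RR{\mathbb R}
\newcommand\eps{\epsilon}
\newcommand\lam{\lambda}
\newcommand\Bc{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Ec{\mathcal E}
\newcommand\Hc{\mathcal H}
\newcommand\Ic{\mathcal I}
\newcommand\Lc{\mathcal L}
\newcommand\Nc{\mathcal N}
\newcommand\Rc{\mathcal R}
\newcommand\re{\operatorname{Re}}
\newcommand\one{\mathbf 1}

\begin{document}

\title{\bf\Large Uniform energy bounds and the scattering threshold\\ for the Klein-Gordon-Zakharov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
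\maketitle

\begin{abstract}
We study the Klein-Gordon-Zakharov equations in $\RR^{1+3}$ with equal propagation speeds. We prove global existence and scattering when the Klein-Gordon field is small in the unweighted space $B^{3/2}_{2,1}$, and the wave field may be large. Uniform bounds for the vector field energies and sharp pointwise decay follow as soon as the weighted norms of the data are finite. The exponent $3/2$ is optimal, because there are travelling waves which are arbitrarily small in $H^s$ for every $s<3/2$. In particular, small energy scattering fails. We show that the equations are nevertheless globally well-posed for small data in the energy space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model problem and main results}

Let $\Box=-\del_t^2+\Delta$. We consider the Klein-Gordon-Zakharov equations
\begin{equation}\label{KGZ}
-\Box E+E=-nE,\qquad -\Box n=\Delta|E|^2,\qquad (E,\del_tE,n,\del_tn)(0)=(E_0,E_1,n_0,n_1),
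\end{equation}
for $E:\RR^{1+3}\to\RR^3$ and $n:\RR^{1+3}\to\RR$. We write $\|\cdot\|$ for the norm of $L^2(\RR^3)$, $r=|x|$ and $D=|\nabla|$. The data are measured in
$$
\Hc^s=H^s\times H^{s-1}\times H^{s-1}\times DH^{s-1},\qquad
\Bc=B^{3/2}_{2,1}\times B^{1/2}_{2,1}\times\dot B^{1/2}_{2,1}\times\dot B^{-1/2}_{2,1}.
$$
Here $\Hc^1$ is the energy space, and $\Hc^s\subset\Bc$ for $s>3/2$. A solution \emph{scatters} in one of these spaces if, in that norm, it approaches a solution of the linear equations as $t\to+\infty$ and as $t\to-\infty$. We denote by $\Gamma^I$ any product of $|I|$ of the vector fields $\del_\alpha$, $L_a=x_a\del_t+t\del_a$ and $\Omega_{ab}=x_a\del_b-x_b\del_a$.

Dong \cite{Dong} proved uniform bounds for the energies of $\Gamma^I(E,n)$, together with sharp decay, for data which are small in a weighted Sobolev space of high order. Our aim is to find out which smallness is really needed.

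\begin{theorem}\label{thm1}
Fix $(n_0^*,n_1^*)\in\dot B^{1/2}_{2,1}\times\dot B^{-1/2}_{2,1}$, possibly zero. There is $\eps_0>0$ such that the following holds whenever
\begin{equation}\label{small}
\|(E_0,E_1,n_0-n_0^*,n_1-n_1^*)\|_{\Bc}<\eps_0 .
\end{equation}
\begin{itemize}
\item[(a)] Problem \eqref{KGZ} has a unique solution in $C(\RR;\Bc)$. It is bounded, it scatters in $\Bc$, and it is a Lipschitz function of the data.
\item[(b)] Let $s\ge1$, and let $\eps_0$ depend also on $s$. If the data lie in $\Hc^s$, then the solution is bounded and scatters in $\Hc^s$.
\item[(c)] Let $N\ge6$, and suppose that the quantity
\begin{equation}\label{A}
A=\sum_{|\alpha|\le N+1}\|\la x\ra^N\del^\alpha E_0\|
+\sum_{|\alpha|\le N}\big(\|\la x\ra^N\del^\alpha E_1\|+\|\la x\ra^{|\alpha|}\del^\alpha n_0\|\big)
+\sum_{|\alpha|<N}\|\la x\ra^{|\alpha|+1}\del^\alpha n_1\|
\end{equation}
is finite. Then for all $t\ge0$
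\begin{gather}
\|\del\Gamma^IE(t)\|+\|\Gamma^IE(t)\|+\|\Gamma^In(t)\|\le C_A,\qquad |I|\le N,\label{unif}\\
|E(t,x)|\le C_A\la t\ra^{-3/2},\qquad |n(t,x)|\le C_A\la t+r\ra^{-1}\la t-r\ra^{-1/2}.\label{decay}
\end{gather}
The constant $C_A$ depends on $A,N,n_0^*,n_1^*$, while $\eps_0$ depends neither on $A$ nor on $N$.
\end{itemize}
\end{theorem}

The regularity in \eqref{small} cannot be lowered.

\begin{theorem}\label{thm2}
For each $v\in(0,1)$ there is a smooth nonzero solution of \eqref{KGZ} which depends only on $(x_1-vt,x_2,x_3)$ and satisfies
$$
\|(E_0,E_1,n_0,n_1)\|_{\Hc^s}\le C_s\gamma^{s-3/2},\qquad \gamma=(1-v^2)^{-1/2},\quad s\ge1.
$$
For these solutions $A$ is finite for every $N$, but scattering, \eqref{unif} and \eqref{decay} all fail.
\end{theorem}

Thus small data in $\Hc^s$ scatter if $s>3/2$, and need not scatter if $s<3/2$. On the Besov scale with third index $1$ the threshold itself is included. Global existence and the bound for the basic energy survive below the threshold.

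\begin{theorem}\label{thm3}
For all data in $\Hc^1$ there are $T>0$, depending only on their norm, and a solution in $C([-T,T];\Hc^1)$. It is unique in $L^\infty([-T,T];\Hc^1)$, conserves the energy, and depends continuously on the data. If the data lie in $\Hc^s$ with $s>3/2$, so does the solution. If the data are small in $\Hc^1$, the solution is global and
$$
\sup_t\|(E,\del_tE,n,\del_tn)(t)\|_{\Hc^1}\lesssim\|(E_0,E_1,n_0,n_1)\|_{\Hc^1}.
$$
\end{theorem}

\subsection{Brief history and motivation}

Global solutions of \eqref{KGZ} with small, smooth and localised data were constructed by Ozawa, Tsutaya and Tsutsumi \cite{OTT}; see also \cite{Tsutaya,Katayama}. Dong \cite{Dong} obtained uniform energy bounds, with at least $16$ vector fields, by the ghost weight method. Cheng and Xu \cite{CX} lowered this number to $8$ and proved scattering. They also explained why the full weight on $E_0$ in \eqref{A} is needed for \eqref{unif} to hold at $t=0$. Cai, Dong, Li and Zhao \cite{CDLZ} allowed a large wave field. All these results require smallness in a localised norm of high order.

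Results without weights are available when the two speeds are different. In that case small data global well-posedness in the energy space is due to \cite{OTT2}, with further results in \cite{MN,Pecher}. Guo, Nakanishi and Wang \cite{GNW} proved small energy scattering for radial data. Non-radial scattering at low regularity is listed as an open problem by Dong, Guo and Li \cite{DGL}. For equal speeds, Theorem \ref{thm2} gives a negative answer in the energy space, and Theorem \ref{thm1} locates the threshold. We know of no earlier well-posedness result in $\Hc^1$ for equal speeds.

The threshold comes from Lorentz boosts. They preserve both linear equations but not the operator $\Delta$ in the source. In the rest frame of a fast solution the coupling is therefore multiplied by $\gamma^2$, and a bound state of amplitude $\gamma^{-1}$ can form.

Above the threshold we use non-resonance in the spaces $U^2$ and $V^2$ of \cite{HHK}, as did Schottdorf \cite{Sch} for Klein-Gordon systems and Bejenaru and Herr \cite{BH2} for the Dirac-Klein-Gordon system. The obstacle here is that there is no null structure, while the $L^2L^\infty$ Strichartz estimate fails. We replace $L^2L^\infty$ by a norm which tests a function against piecewise free waves, and we prove the endpoint estimate for that norm. Other substitutes appear in \cite{BH1,CH}. We also use the frequency localised estimates of \cite{KT,FK}, and an angular norm of $L^1L^\infty$ type modelled on the one in \cite{KST}.

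The proof of Theorem \ref{thm3} follows the Yudovich type argument of Joly, M\'etivier and Rauch \cite{JMR}, on frequency dependent time intervals as in \cite{KTz}.

\subsection{Reformulation of the equations}

For $m\in\{0,1\}$ put $h_m(\xi)=(m+|\xi|^2)^{1/2}$ and $S_m(t)=e^{-ith_m(D)}$. We use the unknown $\Psi=(u,w)$ given by
$$
u=\la D\ra E+i\del_tE,\qquad w=n+iD^{-1}\del_tn,\qquad\text{so that}\quad E=\la D\ra^{-1}\re u,\quad n=\re w .
$$
With $H=\operatorname{diag}(\la D\ra,D)$, the equations become
\begin{equation}\label{first}
(i\del_t-H)\Psi=\Nc(\Psi,\Psi),\qquad \Nc(\Psi,\Psi')=\big(\tfrac12(nE'+n'E),\,D(E\cdot E')\big).
\end{equation}
The spaces $\Hc^s$ and $\Bc$ correspond to $\Psi\in H^{s-1}$ and $\Psi\in B^{1/2}_{2,1}\times\dot B^{1/2}_{2,1}$. We keep the name $\Bc$ for the latter space. The energy is
$$
\Ec=\tfrac12\|u\|^2+\tfrac14\|w\|^2+\tfrac12\int n|E|^2dx .
$$

\subsection{Some unsolved problems}

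We do not decide whether small data scatter in the Sobolev space $\Hc^{3/2}$. Our proof sums the contributions of the low frequencies in $\ell^1$, and an $\ell^2$ summation seems to need a renormalisation. Also, $\eps_0$ in Theorem \ref{thm1} depends on the profile of $(n_0^*,n_1^*)$. The result of \cite{CDLZ} gives an explicit dependence on a weighted norm, and we do not recover such a formula.

\subsection*{Outline}

Section \ref{sec2} contains the linear estimates and Section \ref{sec3} the bilinear ones. Theorem \ref{thm1} is proved in Sections \ref{sec4} and \ref{sec5}, Theorem \ref{thm2} in Section \ref{sec6}, and Theorem \ref{thm3} in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations}

Frequencies $\lam,\mu,\nu$ are dyadic numbers, and they are at least $1$ for components with $m=1$. The Littlewood-Paley projection $P_\lam$ is supported in $\lam/2\le|\xi|\le2\lam$, except that for $m=1$ the projection $P_1$ collects all low frequencies. A function \emph{has frequency $\lam$} if its spatial Fourier support lies in that of $P_\lam$. On this set $h_m\sim\lam$. We write
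$$
\Ic F(t)=-i\int_0^tS_m(t-s)F(s)\,ds,
$$
where $m$ is the mass of the component in question.

The inequalities of H\"older and Sobolev, and a paraproduct decomposition, give
\begin{equation}\label{prod}
\|\Nc(\Psi,\Phi)\|\lesssim\|\Psi\|_\Bc\min(\|\Phi\|,\|\Phi\|_\Bc),\qquad
\|\Nc(\Psi,\Psi)\|_{H^\sigma}\lesssim\|\la D\ra^{-1}\Psi\|_{L^\infty}\|\Psi\|_{H^\sigma}\quad(\sigma>0).
\end{equation}
By Gronwall's inequality in $L^2$, solutions in $C(\RR;\Bc)$ are unique. Moreover \eqref{first} is locally well-posed in $H^\sigma$ for $\sigma>1/2$, and this regularity persists as long as $\int\|\la D\ra^{-1}\Psi\|_{L^\infty}dt$ is finite.

\subsection{The spaces $U^2$ and $V^2$}

A \emph{step solution} is a finite sum $\sum_j\one_{I_j}(t)S_m(t)\phi_j$ with disjoint, possibly unbounded, intervals $I_j=[a_j,b_j)$. The space $U^2_m$ is the atomic space generated by the step solutions with $\sum\|\phi_j\|^2\le1$. The space $V^2_m$ consists of the right-continuous $v:\RR\to L^2$ for which $S_m(-t)v(t)$ is bounded and has finite $2$-variation.

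Fix an even Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$ and $\hat\varphi=0$ outside $[-2,2]$. The modulation cutoffs are
\begin{equation}\label{Q}
Q_{<d}f(t)=d\int\varphi(ds)\,S_m(s)f(t-s)\,ds,\qquad Q_{\ge d}=1-Q_{<d},
\end{equation}
where the argument of $\varphi$ is the product of $d>0$ and $s$. An integration by parts gives
\begin{equation}\label{QI}
Q_{\ge d}\Ic F(t)=\int k(ds)\,S_m(s)F(t-s)\,ds,
\end{equation}
with a fixed bounded and rapidly decreasing function $k$. We use the following standard facts; see \cite[Section 2]{HHK} and \cite{CH}.
\begin{itemize}
\item[(F1)] $U^2_m\subset V^2_m\subset L^\infty L^2$, and $S_m(-t)v(t)$ has limits as $t\to\pm\infty$ if $v\in V^2_m$. If $\Pi_\kappa$ are spatial Fourier multipliers with $\sum|\Pi_\kappa|^2\lesssim1$, then $\sum\|\Pi_\kappa f\|_{U^2_m}^2\lesssim\|f\|_{U^2_m}^2$.
\item[(F2)] Every $v\in V^2_m$ is a sum $\sum_{l\ge0}v_l$ of step solutions, where $v_l$ has $O(4^l)$ steps and $\|v_l\|_{L^\infty L^2}\lesssim2^{-l}\|v\|_{V^2_m}$.
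\item[(F3)] $Q_{<d}$ is uniformly bounded on $U^2_m$ and on $V^2_m$, and $\|Q_{\ge d}v\|_{L^2L^2}\lesssim d^{-1/2}\|v\|_{V^2_m}$.
\item[(F4)] If $F\in L^1_{loc}L^2$ and $|\iint F\bar v|\le B\|v\|_{V^2_m}$ for all $v$ with compact support in time, then $\|\Ic F\|_{U^2_m}\lesssim B$.\footnote{This is usually stated for $F\in L^1L^2$. In general, $\Ic(\one_{[-T,T]}F)$ is Cauchy in $U^2_m$ as $T\to\infty$. Otherwise there would be $p$ test functions of norm one on disjoint intervals, each pairing with $F$ to at least a fixed $\eta>0$. Their sum has norm $O(p^{1/2})$, which is a contradiction for large $p$.}
\end{itemize}

\subsection{A substitute for the endpoint Strichartz estimate}

For an interval $I$ and a function $F$ on $\RR^{1+3}$ let
$$
[F]_I=\sup\Big\{\int_I\int|F|\,|S_m(t)\phi|^2\,dxdt:\ m\in\{0,1\},\ \|\phi\|=1\Big\}.
$$

\begin{definition}
For a finite family $(F_\kappa)$, and in particular for a single function, we set
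$$
\|F_\kappa\|_{M^1}=\sup\frac1{\log(2p)}\sum_{j=1}^p\max_\kappa\,[F_\kappa]_{I_j},\qquad
\|f_\kappa\|_{M^2}=\big\||f_\kappa|^2\big\|_{M^1}^{1/2}.
$$
The supremum is over all $p\ge1$ and all disjoint intervals $I_1,\dots,I_p$.
\end{definition}

These norms are monotone in $|F_\kappa|$ and have the Fatou property. They are invariant under a common time translation, and
\begin{equation}\label{M1}
\|F\|_{M^1}\lesssim\|F\|_{L^1L^\infty},\qquad\|f_\kappa g_\kappa\|_{M^1}\le\|f_\kappa\|_{M^2}\|g_\kappa\|_{M^2}.
\end{equation}
Since $[\cdot]_I$ is invariant under space translations, for spatial kernels $K_{\kappa'\kappa}$ we have
\begin{equation}\label{M2}
\Big\|\sum_\kappa K_{\kappa'\kappa}*F_\kappa\Big\|_{M^1}\le\Big(\max_{\kappa'}\sum_\kappa\|K_{\kappa'\kappa}\|_{L^1}\Big)\|F_\kappa\|_{M^1},
\end{equation}
where the family on the left is indexed by $\kappa'$.

\begin{lemma}\label{test}
If $\Pi_\kappa$ are spatial Fourier multipliers with $\sum|\Pi_\kappa|^2\lesssim1$, then
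$$
\sum_\kappa\|f_\kappa\,\Pi_\kappa v\|_{L^2L^2}^2\lesssim\|f_\kappa\|_{M^2}^2\|v\|_{V^2_m}^2 .
$$
\end{lemma}
\begin{proof}
For a step solution with $p$ steps, the left side is at most
$$
\sum_j\max_\kappa[|f_\kappa|^2]_{I_j}\sum_\kappa\|\Pi_\kappa\phi_j\|^2\lesssim\log(2p)\|f_\kappa\|_{M^2}^2\max_j\|\phi_j\|^2 .
$$
Now use (F2) and the convergence of $\sum_l2^{-l}(1+l)^{1/2}$.
\end{proof}

\begin{proposition}\label{endpoint}
Let $f\in U^2_m$ have frequency $\lam$ and Fourier support in a ball of radius $\mu\lesssim\lam$. Then
$$
\|f\|_{M^2}\lesssim(\mu\lam)^{1/2}\|f\|_{U^2_m}.
$$
In particular $\|f\|_{M^2}\lesssim\lam\|f\|_{U^2_m}$ for every $f$ of frequency $\lam$.
\end{proposition}
\begin{proof}
By a finite decomposition we may assume $\mu\le\lam/100$. Let $\chi$ be a bump function equal to one on the ball and supported in its double $B$. By the triangle inequality in $M^1$ applied to atoms, it suffices to treat $f=S_m(t)\chi(D)\phi$.

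\textbf{Step 1.} We show that for $m'\in\{0,1\}$
\begin{equation}\label{bil}
\|S_m(t)\chi(D)\phi\cdot S_{m'}(t)\psi\|_{L^2L^2}^2\lesssim\mu\lam\|\phi\|^2\|\psi\|^2.
\end{equation}
By Plancherel and Cauchy-Schwarz it is enough to prove that, for $\tau>|\xi|$,
$$
\int_B\delta\big(\tau-h_m(\eta)-h_{m'}(\xi-\eta)\big)\,d\eta\lesssim\mu\lam .
$$
After division by $h_m(\eta)h_{m'}(\xi-\eta)$, the measure is Lorentz invariant. Put $\tau_0=(\tau^2-|\xi|^2)^{1/2}$. In the frame where $\xi=0$ the measure equals $(\rho/\tau_0)\,d\omega$ on a sphere $\eta=\rho\omega$, $\omega\in\mathbb S^2$. In the original frame, the component of $\eta$ along $\xi$ is $(\tau/\tau_0)\rho\,\omega_1$ plus a constant. So $\eta\in B$ confines $\omega_1$ to an interval of length $4\mu\tau_0/(\tau\rho)$, and the invariant measure of $B$ is $O(\mu/\tau)$. Since $h_mh_{m'}\lesssim\lam\tau$, the claim follows.

\textbf{Step 2.} We have
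\begin{equation}\label{disp}
\|S_m(t)\chi^2(D)\|_{L^1\to L^\infty}\lesssim\mu\lam/|t|.
\end{equation}
Indeed, place the centre of $B$ on the $\xi_1$ axis. On $B$ the Hessian of $h_m$ in $(\xi_2,\xi_3)$ is comparable to $\lam^{-1}$ times the identity, and $|\del^\alpha h_m|\lesssim\lam^{1-|\alpha|}$. Stationary phase in these two variables gives $\lam/|t|$, and the $\xi_1$ integral gives $\mu$.

\textbf{Step 3.} Let $I_1<\dots<I_p$ be intervals and let $v_j$ be free waves of norm one, with either mass. We may assume $p=2^l$. Set $T_j\phi=\one_{I_j}v_jS_m(t)\chi(D)\phi$ and $T=\sum T_j$. We must show that $\|TT^*\|\lesssim(1+l)\mu\lam$ on $L^2L^2$.

The part $\sum T_jT_j^*$ is block diagonal and has norm $O(\mu\lam)$ by \eqref{bil}. Sort the pairs $j\ne j'$ according to the smallest dyadic block of indices containing both. For each of the $l$ block sizes we get a block diagonal operator, and each block couples the times on the two sides of one point. By \eqref{disp}, its kernel is bounded on $L^2_x$ by $C\mu\lam/|t-s|$. Hilbert's inequality then shows that each size contributes $O(\mu\lam)$.
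\end{proof}

\subsection{Sobolev-type inequalities}

The following variants of Klainerman's inequalities (see \cite{Hormander}) are used only in Section \ref{sec5}.

\begin{lemma}\label{KS}
For $t\ge0$ we have
\begin{equation}\label{KS1}
\la t+r\ra|\phi(t,x)|\lesssim\sup_{s\ge t/2}\sum_{|I|\le2}\big(\|\Gamma^I\phi(s)\|+\|\del\Gamma^I\phi(s)\|\big).
\end{equation}
If $-\Box\phi+\phi=0$, then
\begin{equation}\label{KS2}
\la t+r\ra^{3/2}|\phi(t,x)|\lesssim\sum_{|I|\le2}\big(\|\Gamma^I\phi(0)\|+\|\del\Gamma^I\phi(0)\|\big).
\end{equation}
\end{lemma}
\begin{proof}
For bounded $t+r$, \eqref{KS1} is Sobolev's inequality. For $r\ge t/4$ it follows from Sobolev's inequality on spheres and an integration in $r$. For $r\le t/4$ and large $t$, use the coordinates $(\sigma,y)\mapsto(s,y)$ with $s=(\sigma^2+|y|^2)^{1/2}$. Then $\del_{y_a}=L_a/s$ and $\del_\sigma=(\sigma/s)\del_s$. Apply Sobolev's inequality on a unit interval in $\sigma$ and on the ball $|y-x|\le t/4$. It bounds $|\phi(t,x)|^2$ by $t^{-3}$ times the integral of $|\del^{\le1}L^{\le2}\phi|^2$ over $t/2\le s\le2t$, which proves \eqref{KS1}.

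For \eqref{KS2}, write $\phi=\re\la D\ra^{-1}S_1(t)f$. The boost $L_a$ acts on $\hat f$ as $\la\xi\ra\del_{\xi_a}$, so the right side controls $\|\la x\ra^2g\|$ for $g=\la D\ra^2f$. For $r\le2t+2$ use the dispersive estimate $\|\la D\ra^{-3}S_1(t)g\|_{L^\infty}\lesssim\la t\ra^{-3/2}\|g\|_{L^1\cap L^2}$. For $r\ge2t+2$, finite speed of propagation and the $H^2$ energy estimate give the bound $r^{-2}\|\la x\ra^2g\|$.
\end{proof}

\section{Bilinear estimates}\label{sec3}

\subsection{The dyadic spaces}

Let $\Cc_1=\{\mathbb S^2\}$. For dyadic $\theta\le1/2$, let $\Cc_\theta$ be the partition of $\mathbb S^2$ obtained by projecting radially the dyadic squares of side $\theta$ on the faces of $[-1,1]^3$. Each $\kappa\in\Cc_\theta$ lies in a parent $\kappa^*\in\Cc_{2\theta}$. Let $P_\kappa$ be a smooth angular multiplier which equals one within distance $\theta$ of $\kappa$ and vanishes at distance more than $2\theta$. For $\theta=1$ it is the identity.

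At frequency $\lam$ we only use $m/\lam\le\theta\le1$. On a narrow sector around the $\xi_1$ axis,
$$
h_m-\xi_1=\frac{m+\xi_2^2+\xi_3^2}{h_m+\xi_1}
$$
is a symbol of size $\lam\theta^2$ at the scale $\lam\times\lam\theta\times\lam\theta$. Hence, on the range of $P_\kappa P_\lam$, the operator $S_m(s)$ is given by a kernel with $L^1$ norm $O(\la s\lam\theta^2\ra^2)$. For $\theta\sim1$ the same bound follows by scaling. From \eqref{Q}, \eqref{QI} and \eqref{M2} we get, for functions of frequency $\lam$, families indexed by $\Cc_\theta$, and $d\gtrsim\lam\theta^2$,
\begin{equation}\label{QM}
\|P_\kappa Q_{<d}f\|_{M^1}\lesssim\|P_\kappa f\|_{M^1},\qquad\|P_\kappa Q_{\ge d}\Ic F\|_{M^1}\lesssim d^{-1}\|P_\kappa F\|_{M^1}.
\end{equation}

\begin{definition}
The space $X_\lam=X_\lam^m$ consists of the functions of frequency $\lam$ with finite norm
$$
\|f\|_{X_\lam}=\|f\|_{U^2_m}+\sup_{m/\lam\le\theta\le1}\ \sup_{d\ge c\lam\theta^2}\theta\lam^{-1/2}\big\|(P_\kappa Q_{\ge d}f)_{\kappa\in\Cc_\theta}\big\|_{M^1}.
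$$
Here $c>0$ is a small absolute constant, chosen in the proof of Proposition \ref{main}.
\end{definition}

This is a Banach space by the Fatou property. The second term vanishes on free waves. By \eqref{M2}, a multiplier which is a symbol of size $B$ at frequency $\lam$ has norm $O(B)$ on $X_\lam$.

\begin{lemma}\label{lin}
Let all sources below lie in $L^1_{loc}L^2$, and let $d>0$.
\begin{itemize}
\item[(i)] $\|\Ic Q_{<d}P_\lam F\|_{X_\lam}\lesssim\|\Ic P_\lam F\|_{X_\lam}$.
\item[(ii)] $\|\Ic Q_{\ge d}P_\lam F\|_{X_\lam}\lesssim d^{-1/2}\big(\|F\|_{L^2L^2}+\lam^{-1}\|P_\lam F\|_{M^1}\big)$.
\item[(iii)] Let $F=\sum_\kappa a_\kappa b_\kappa$ be a finite sum whose terms have spatial Fourier supports in sets $\Omega_\kappa$ of bounded overlap. Then
$$
\|\Ic P_\lam F\|_{X_\lam}\lesssim\|a_\kappa\|_{M^2}\Big(\sum_\kappa\|b_\kappa\|_{L^2L^2}^2\Big)^{1/2}.
$$
In particular $\|\Ic P_\lam F\|_{X_\lam}\lesssim\|P_\lam F\|_{L^1L^2}$.
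\end{itemize}
\end{lemma}
\begin{proof}
Let $\theta$ and $d'\ge c\lam\theta^2$ be the parameters in the norm. Note that $\Ic Q_{<d}F-Q_{<d}\Ic F$ is a free wave, of norm $O(\|\Ic F\|_{L^\infty L^2})$.

(i) The $U^2_m$ bound is (F3). If $d'\ge2d$, then $Q_{\ge d'}Q_{<d}=0$. Otherwise $d\gtrsim\lam\theta^2$, and \eqref{QM} applies.

(ii) The $U^2_m$ bound follows from (F3) and (F4). The operator $Q_{\ge d'}Q_{\ge d}$ equals $Q_{\ge\max(d,d')}$ unless $d\sim d'$. In both cases \eqref{QM} gives
$$
\|P_\kappa Q_{\ge d'}Q_{\ge d}\Ic P_\lam F\|_{M^1}\lesssim\max(d,d')^{-1}\|P_\lam F\|_{M^1}\lesssim(d\lam\theta^2)^{-1/2}\|P_\lam F\|_{M^1}.
$$

(iii) Put $\Pi_\kappa=\one_{\Omega_\kappa}(D)P_\lam$. Then $|\iint P_\lam F\,\bar v|\le\sum\|b_\kappa\|_{L^2L^2}\|a_\kappa\Pi_\kappa v\|_{L^2L^2}$, so the $U^2_m$ bound follows from Lemma \ref{test} and (F4).

For $\kappa'\in\Cc_\theta$ let $K_{\kappa'\kappa}$ be the kernel of $P_{\kappa'}\Pi_\kappa$. By Plancherel, $\sum_\kappa\|K_{\kappa'\kappa}\|^2\lesssim\lam^3\theta^2$. By Cauchy-Schwarz,
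$$
|P_{\kappa'}P_\lam F|\le\Big(\sum_\kappa|K_{\kappa'\kappa}|^2*|a_\kappa|^2\Big)^{1/2}\Big(\sum_\kappa\|b_\kappa(t)\|^2\Big)^{1/2}.
$$
By \eqref{M1} and \eqref{M2}, $\|P_{\kappa'}P_\lam F\|_{M^1}$ is bounded by $\lam^{3/2}\theta$ times the right side of (iii). Now \eqref{QM} finishes the estimate, since $\theta\lam^{-1/2}\cdot(\lam\theta^2)^{-1}\cdot\lam^{3/2}\theta=1$. The last assertion is the case $a=\|P_\lam F(t)\|^{1/2}$.
\end{proof}

\subsection{Non-resonance}

In the rest of this section, $m,m_1,m_2\in\{0,1\}$ and exactly one of them is zero. We also fix signs $\iota_1,\iota_2\in\{\pm1\}$.

\begin{lemma}\label{res}
Let $\xi=\iota_1\xi_1+\iota_2\xi_2$ and $\Theta=h_m(\xi)-\iota_1h_{m_1}(\xi_1)-\iota_2h_{m_2}(\xi_2)$. Among $\xi,\xi_1,\xi_2$, let $\zeta$ be the vector with mass zero and let $\eta,\eta'$ be the other two. Then
$$
|\Theta|\ge\frac{|\zeta|}{2\la\eta\ra\la\eta'\ra},\qquad
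|\Theta|\ge\frac{2(|\xi_1||\xi_2|-\xi_1\cdot\xi_2)}{h_m(\xi)+h_{m_1}(\xi_1)+h_{m_2}(\xi_2)}.
$$
\end{lemma}
\begin{proof}
Let $\Sigma=\la\eta\ra+\la\eta'\ra$ and $e=\Sigma-|\eta|-|\eta'|$. Then $e\ge\Sigma/(2\la\eta\ra\la\eta'\ra)$. The number $|\Theta|$ is at least the smaller of
$$
\Sigma-|\zeta|\ge e,\qquad|\zeta|-|\la\eta\ra-\la\eta'\ra|\ge|\zeta|\Big(1-\frac{|\eta|+|\eta'|}\Sigma\Big)=\frac{|\zeta|e}\Sigma .
$$
As $|\zeta|\le\Sigma$, this gives the first bound. For the second bound, use
$$
\Theta\,(h_m+\iota_1h_{m_1}+\iota_2h_{m_2})=m-m_1-m_2-2\iota_1\iota_2(h_{m_1}h_{m_2}-\xi_1\cdot\xi_2),
$$
together with $|m-m_1-m_2|=2m_1m_2$ and $h_{m_1}h_{m_2}\ge m_1m_2+|\xi_1||\xi_2|$.
\end{proof}

\subsection{The main estimate}

Write $f^+=f$ and $f^-=\bar f$.

\begin{proposition}\label{main}
Let $f_j\in X^{m_j}_{\lam_j}$. Among $\lam,\lam_1,\lam_2$, let $\nu$ be the frequency with mass zero and let $\mu,\mu'$ be the other two. Put $\delta=\nu/(\mu\mu')$. Then
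$$
\|\Ic P_\lam(f_1^{\iota_1}f_2^{\iota_2})\|_{X^m_\lam}\lesssim\delta^{-1/2}\min(\lam_1,\lam_2)\|f_1\|_{X_{\lam_1}}\|f_2\|_{X_{\lam_2}}.
$$
\end{proposition}
\begin{proof}
Assume that $\lam_1\le\lam_2$ and that both norms are one. We may assume $\lam\lesssim\lam_2$. The signs are omitted: every cutoff acts on $f_j$, with mass $m_j$, before the conjugation. Let $d=c\delta$ and $g=Q_{<d}f_2$, and decompose
\begin{equation}\label{three}
P_\lam(f_1f_2)=P_\lam(f_1Q_{\ge d}f_2)+Q_{\ge d}P_\lam(f_1g)+Q_{<d}P_\lam(f_1g).
\end{equation}

\textbf{Step 1.} By Lemma \ref{lin}(iii), Proposition \ref{endpoint} and (F3), the first term contributes
$$
\|f_1\|_{M^2}\|Q_{\ge d}f_2\|_{L^2L^2}\lesssim\lam_1d^{-1/2}.
$$

\textbf{Step 2.} Lemma \ref{test} gives $\|f_1g\|_{L^2L^2}\lesssim\lam_1$. We claim that $\|P_\lam(f_1g)\|_{M^1}\lesssim\lam\lam_1$. If $\lam\sim\lam_2$, this follows from \eqref{M1} and Proposition \ref{endpoint}.

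If $\lam\ll\lam_2$, then $\lam_1\sim\lam_2$. We cut both factors into frequency cubes of side $\lam$, and each cube of $f_1$ interacts with $O(1)$ cubes of $g$. Proposition \ref{endpoint}, Cauchy-Schwarz and (F1) give the bound $\lam(\lam_1\lam_2)^{1/2}$, which proves the claim. By Lemma \ref{lin}(ii), the second term contributes $O(\lam_1d^{-1/2})$.

\textbf{Step 3.} In the third term we use the following consequence of the spacetime Fourier supports. If $|\Theta|>4d+2d'$ on the interacting frequencies, then $f_1$ may be replaced by $Q_{\ge d'}f_1$. After this replacement, the outer $Q_{<d}$ can be dropped by Lemma \ref{lin}(i).

Suppose first that $\lam_1>\lam_2/16$. Lemma \ref{res} allows $d'=d$ if $c$ is small. Lemma \ref{lin}(iii) then gives the bound $\|g\|_{M^2}\|Q_{\ge d}f_1\|_{L^2L^2}\lesssim\lam_1d^{-1/2}$.

\textbf{Step 4.} Suppose finally that $\lam_1\le\lam_2/16$, so that $\lam\sim\lam_2$. Put $\theta_0=1/\lam_1$ if $m_1=1$, and $\theta_0=1/\lam_2$ if $m_1=0$. In both cases $m_1/\lam_1\le\theta_0\le1$ and $\lam_1\theta_0^2\sim\delta$. Let $g_\kappa$ be the part of $g$ with frequency direction in $\kappa$, defined by a sharp cutoff. Telescoping along parents gives
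$$
f_1g=\sum_{\kappa\in\Cc_{\theta_0}}P_\kappa f_1\cdot g_\kappa+\sum_{\theta_0\le\theta\le1/2}\ \sum_{\kappa\in\Cc_\theta}(P_{\kappa^*}-P_\kappa)f_1\cdot g_\kappa .
$$
In the second sum the angle between $\xi_1$ and $\xi_2$ is comparable to $\theta$, and $|\xi_j|\sim\lam_j$. So by Lemma \ref{res} every term of scale $\theta$, including those of the first sum, satisfies $|\Theta|\gtrsim\lam_1\theta^2\gtrsim\delta$. The implicit constants do not involve $c$.

We now fix $c$ so small that $d'=4c\lam_1\theta^2$ is allowed in all these terms. We are left with $O(1)$ sums $\sum_{\kappa\in\Cc_\theta}z_\kappa g_\kappa$ for each $\theta\ge\theta_0$, where $z_\kappa$ is $P_\kappa Q_{\ge d'}f_1$ or $(P_{\kappa^*}-P_\kappa)Q_{\ge d'}f_1$. By the definition of $X_{\lam_1}$,
$$
\|z_\kappa\|_{M^1}\lesssim\lam_1^{1/2}\theta^{-1}.
$$
The frequency directions of $z_\kappa g_\kappa$ lie within $O(\theta)$ of $\iota_2\kappa$, so the Fourier supports have bounded overlap. Apply Lemma \ref{lin}(iii) with $a_\kappa=|z_\kappa|^{1/2}$ and $|b_\kappa|=|z_\kappa|^{1/2}|g_\kappa|$, and estimate $b_\kappa$ by Lemma \ref{test}. The total contribution is bounded by
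$$
\sum_{\theta\ge\theta_0}\|z_\kappa\|_{M^1}\|g\|_{V^2_{m_2}}\lesssim\lam_1^{1/2}\theta_0^{-1}\sim\lam_1\delta^{-1/2}.\qedhere
$$
\end{proof}

\section{Contraction mapping argument}\label{sec4}

\subsection{The solution space}

For $\Psi=(u,w)$ we put $\|P_\lam\Psi\|_{X_\lam}=\|P_\lam u\|_{X^1_\lam}+\|P_\lam w\|_{X^0_\lam}$, with $P_\lam u=0$ for $\lam<1$. For $\sigma\ge0$ we define
$$
\|\Psi\|_X=\sum_\lam\lam^{1/2}\|P_\lam\Psi\|_{X_\lam},\qquad
\|\Psi\|_{Y^\sigma}^2=\sum_\lam\la\lam\ra^{2\sigma}\|P_\lam\Psi\|_{X_\lam}^2 .
$$
On free waves these norms are equivalent to the $\Bc$ norm and the $H^\sigma$ norm of the data. By (F1) and dominated convergence, elements of $X$ and $Y^\sigma$ are bounded and scatter in $\Bc$ and $H^\sigma$ respectively. Set
$$
\Lc_\Psi\Phi=2\Ic\Nc(\Psi,\Phi),\qquad
\widetilde\Lc_\Psi\Phi=\Ic\Big(2\sum_{\lam_1<\lam_2}+\sum_{\lam_1=\lam_2}\Big)\Nc(P_{\lam_1}\Psi,P_{\lam_2}\Phi),
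$$
so that $\Ic\Nc(\Psi,\Psi)=\widetilde\Lc_\Psi\Psi$.

\begin{lemma}\label{sum}
The operator $\Lc_\Psi$ has norm $O(\|\Psi\|_X)$ on $X$ and on $Y^0$. The operator $\widetilde\Lc_\Psi$ has norm $O_\sigma(\|\Psi\|_X)$ on $X$ and on $Y^\sigma$. These bounds hold for each term of $\Nc$ separately, also when $D$ is replaced by a smooth multiplier homogeneous of degree one. Moreover, if $E_j$ is a component of $\la D\ra^{-1}\re u_j$, then
\begin{equation}\label{cubic}
\|\Ic(E_1E_2E_3,0)\|_{X\cap Y^0}\lesssim\|\Psi_1\|_X\|\Psi_2\|_X\|\Psi_3\|_X.
\end{equation}
\end{lemma}
\begin{proof}
In Proposition \ref{main}, each Klein-Gordon input comes with the inverse of its frequency, and a wave output comes with a factor $\lam$. For both equations the result is
$$
\|\Ic P_\lam\Nc(P_{\lam_1}\Psi,P_{\lam_2}\Phi)\|_{X_\lam}\lesssim\frac{(\lam\lam_1\lam_2)^{1/2}}{\max(\lam_1,\lam_2)}\|P_{\lam_1}\Psi\|_{X_{\lam_1}}\|P_{\lam_2}\Phi\|_{X_{\lam_2}},
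$$
and the left side vanishes unless $\lam\lesssim\max(\lam_1,\lam_2)$. Multiplying by $\lam^{1/2}$ and summing gives the bounds in $X$. Since
$$
\frac{(\lam\lam_2)^{1/2}}{\max(\lam_1,\lam_2)}\lesssim\min\Big(\frac\lam{\lam_2},\frac{\lam_2}\lam\Big)^{1/2},
$$
Schur's test gives the bounds in $Y^0$. In $\widetilde\Lc_\Psi$ we have $\lam\lesssim\lam_2$, so the weight $\la\lam\ra^\sigma$ can be inserted.

For \eqref{cubic}, order the three frequencies as $\lam_1\le\lam_2\le\lam_3$. By Lemmas \ref{lin}(iii) and \ref{test}, each dyadic piece is bounded by $\|P_{\lam_1}E_1\|_{M^2}\|P_{\lam_2}E_2\,P_{\lam_3}E_3\|_{L^2L^2}$. By Proposition \ref{endpoint}, this is $O(\lam_3^{-1}\prod\|P_{\lam_j}u_j\|_{U^2_1})$. As $\lam\lesssim\lam_3$, the sum converges.
\end{proof}

\subsection{The linearised equations}

Let $W=(0,S_0(t)w^*)$ with $w^*=n_0^*+iD^{-1}n_1^*$. We also need the Duhamel integral $\Ic_\infty$ from $t=+\infty$. It differs from $\Ic$ by a free wave whose norm is controlled by that of $\Ic F$, so it obeys the same estimates.

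\begin{proposition}\label{inv}
There is $\eta>0$ such that for $\|\Psi-W\|_X\le\eta$ the operator $1-\Lc_\Psi$ is invertible on $X$, on $Y^0$ and on $X\cap Y^0$, with bounds depending only on $w^*$. The same holds with $\Ic_\infty$ in place of $\Ic$, and then the inverse preserves the property of vanishing for $t\ge t_0$. If $\eta$ is allowed to depend on $\sigma$, then $1-\widetilde\Lc_\Psi$ is invertible on $X$ and on $X\cap Y^\sigma$.
\end{proposition}
\begin{proof}
Write $w^*=w'+w''$ with $\hat w'\in C_c^\infty(\RR^3\setminus0)$ and $w''$ small in $\dot B^{1/2}_{2,1}$. By Lemma \ref{sum}, the operators generated by $w''$ and by $\Psi-W$ have small norm.

\textbf{Step 1.} We show that the operator generated by $\one_{|t|>T}S_0(t)w'$ has norm $O(T^{-1/3})$, with constants depending on $w'$. Let $f_1$ be one of the finitely many dyadic pieces of this function. Then $\|f_1(t)\|_{L^\infty}\lesssim\la t\ra^{-1}$, so $\|f_1\|_{M^2}\lesssim T^{-1/2}$.

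Use \eqref{three} with $f_2$ a Klein-Gordon piece of norm one. Now $\lam\sim\lam_2$ and $d\sim\lam^{-2}$. As before, the first two terms contribute $O(d^{-1/2}\|f_1\|_{M^2})$. In the third term $f_1$ may be replaced by $Q_{\ge d}f_1$. This function is the corresponding free wave multiplied by a scalar $b(t)$, with $|b(t)|\lesssim(d\,||t|-T|)^{-1/2}$. Hence $\|Q_{\ge d}f_1\|_{L^1L^\infty}\lesssim d^{-1/2}T^{-1/3}$, and the $L^1L^2$ bound of Lemma \ref{lin} applies. The factor $d^{-1/2}$ is cancelled by $\la D\ra^{-1}$, so the claim follows.

\textbf{Step 2.} Fix $T$ large, and cut $\{|t|\le T\}$ into $k$ sets $\{t_{j-1}\le|t|\le t_j\}$. Let $\Lc_j$ be the operator generated by $S_0(t)w'$ on the $j$-th set. By the $L^1L^2$ bound, $\|\Lc_j\|\le1/4$ if $k$ is large. Thus $\Lc_\Psi=\Lc'+\sum\Lc_j$ with $\|\Lc'\|\le1/4$.

Put $B_j=\Lc_j(1-\Lc')^{-1}$, so that $\|B_j\|\le1/3$. All these operators preserve the property of vanishing on $\{|t|\le t_0\}$, and therefore $B_lB_j=0$ for $l<j$. It follows that $\|(\sum B_j)^p\|\le(p+1)^k3^{-p}$. Hence $1-\Lc_\Psi=(1-\sum B_j)(1-\Lc')$ is inverted by Neumann series.

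For $\Ic_\infty$, cut $[-T,T]$ into consecutive intervals ordered backwards. All the estimates were made on dyadic pieces, so they also apply to $\widetilde\Lc_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, parts (a) and (b)]
Write $\Psi=W+\Phi$. As $\Nc(W,W)=0$, equation \eqref{first} reads
$$
\Phi=(1-\Lc_W)^{-1}\big(e^{-itH}\Phi(0)+\Ic\Nc(\Phi,\Phi)\big).
$$
By Lemma \ref{sum} and Proposition \ref{inv}, the right side is a contraction on the ball of radius $C\eps_0$ in $X$, if $\eps_0$ is small. The fixed point is a Lipschitz function of the data. It is continuous in time because each of its dyadic pieces is. Uniqueness was noted after \eqref{prod}. This proves (a).

We may assume $C\eps_0\le\eta$. Then $\Psi=(1-\widetilde\Lc_\Psi)^{-1}e^{-itH}\Psi(0)$ lies in $Y^{s-1}$ if $\Psi(0)\in H^{s-1}$. This proves (b).
\end{proof}

\section{Uniform energy bounds and pointwise decay}\label{sec5}

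\begin{proof}[Proof of Theorem \ref{thm1}(c)]
By density and part (a), it suffices to prove the bounds for data in $C_c^\infty$. The solution is then smooth by \eqref{prod}, and it has compact support at each time.

\textbf{Step 1. The commuted equations.} Put $\rho_J=\Gamma^J|E|^2$. The vector fields commute with $\Box$, and
$$
\Gamma^I\Delta=\Delta\Gamma^I+\sum_{|J|<|I|}\big(-a_{IJ}\Box+\del_tb_{IJ}(\nabla)+c_{IJ}(\nabla)\big)\Gamma^J .
$$
Here $a_{IJ}$ are constants, $b_{IJ}$ are linear forms and $c_{IJ}$ are quadratic forms. Define $\Psi_I=(u_I,w_I)$ by
\begin{gather*}
u_I=(\la D\ra+i\del_t)\Gamma^IE,\qquad n_I=\Gamma^In-\sum a_{IJ}\rho_J,\\
w_I=n_I+iD^{-1}\Big(\del_tn_I-\sum b_{IJ}(\nabla)\rho_J\Big).
\end{gather*}
A direct computation gives
$$
(i\del_t-\la D\ra)u_I=\Gamma^I(nE),\qquad(i\del_t-D)w_I=D\rho_I+\sum\big(ib_{IJ}(\nabla)-D^{-1}c_{IJ}(\nabla)\big)\rho_J .
$$
For $|I|\ge1$ this means that
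\begin{equation}\label{comm}
(1-\Lc_\Psi)\Psi_I=e^{-itH}\Psi_I(0)+\Ic G_I,
\end{equation}
where $G_I$ is a sum of bilinear and cubic terms of the kinds in Lemma \ref{sum}, involving only $\Psi_J$ with $|J|<|I|$.

\textbf{Step 2. Energy bounds.} Using \eqref{KGZ} to remove time derivatives, we find at $t=0$
\begin{equation}\label{data}
\sum_{|\beta|\le N+1}\|\la x\ra^N\del^\beta_{t,x}E\|+\sum_{|\beta|\le N}\|\la x\ra^{|\beta|}\del^\beta_{t,x}n\|\le C_A.
\end{equation}
At $t=0$, $\Gamma^I$ is a combination of operators $x^\alpha\del^\beta$ with $|\alpha|\le|\beta|\le|I|$. Likewise $\del_t\Gamma^I$ is a combination of such operators with $|\alpha|<|\beta|\le|I|+1$. To bound $D^{-1}\del_t\Gamma^In$ we use Hardy's inequality $\|D^{-1}f\|\lesssim\||x|f\|$. When $|\beta|=N+1$ we first move one spatial derivative outside, after using the equation if $\del^\beta=\del_t^{N+1}$. We conclude that $\|\Psi_I(0)\|\le C_A$ for $|I|\le N$, and $\|\Psi_I(0)\|_{H^1}\le C_A$ for $|I|<N$.

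By \eqref{prod}, equation \eqref{comm} has only one solution in $C(\RR;L^2)$. Proposition \ref{inv}, Lemma \ref{sum} and induction on $|I|$ therefore give
\begin{equation}\label{XI}
\|\Psi_I\|_{X\cap Y^0}\le C_A\quad(|I|<N),\qquad\|\Psi_I\|_{Y^0}\le C_A\quad(|I|=N).
\end{equation}
Since $H^1\subset L^4$ controls the terms $\rho_J$, this proves \eqref{unif}. By \eqref{KS1} we also have $|\Gamma^IE|\le C_A\la t+r\ra^{-1}$ for $|I|\le N-2$.

\textbf{Step 3. The asymptotic state.} By \eqref{XI}, $\Gamma^IE$ converges in energy to a free solution $E_I^+$ as $t\to+\infty$. Let $E^+$ be the limit of $E$ itself. We claim that $E_I^+=\Gamma^IE^+$.

Let $\psi$ be a free Klein-Gordon solution with Schwartz data, and put $\omega(\phi,\psi)=\int(\phi\,\del_t\psi-\psi\,\del_t\phi)\,dx$. Integration by parts shows that
$$
|\omega(\Gamma\phi,\psi)+\omega(\phi,\Gamma\psi)|\le\int\la x\ra|\psi|\,|(-\Box+1)\phi|\,dx .
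$$
For $\phi=\Gamma^IE$ the right side is $O(t^{-1/2})$, by \eqref{KS2} and $\|\Gamma^I(nE)\|_{L^1}\le C_A$. Letting $t\to\infty$, we see that the limit of $\Gamma\Gamma^IE$ is $\Gamma E_I^+$, and the claim follows. By \eqref{KS2},
$$
|\Gamma^IE^+|\le C_A\la t+r\ra^{-3/2},\qquad|I|\le N-2.
$$

\textbf{Step 4. Decay of $E$.} For $|I|\le N-2$ put $R_I=(\la D\ra+i\del_t)\Gamma^I(E-E^+)$. Then
$$
R_I=\Ic_\infty\Big(\sum_{|J|+|J'|\le|I|}C^I_{JJ'}\,n_J\,\la D\ra^{-1}\re R_{J'}+F_I\Big),
$$
where $F_I$ collects the terms $n_J\Gamma^{J'}E^+$ and the cubic terms. By Steps 2 and 3, $\|F_I(t)\|\le C_A\la t\ra^{-3/2}$ for $t\ge0$.

This linear system is triangular. Its diagonal part is the operator of Proposition \ref{inv}, with $\Ic_\infty$ and with $(0,w)$ in place of $\Psi$. Its other entries are bounded on $Y^0$ by \eqref{XI}. So it is uniquely solvable in $Y^0$, and replacing $F_I$ by $\one_{t\ge T}F_I$ does not change the solution for $t\ge T$. The $L^1L^2$ bound gives $\|R_I(T)\|\le C_A\la T\ra^{-1/2}$. We apply \eqref{KS1} to $E-E^+$ and add the bound for $E^+$, obtaining
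\begin{equation}\label{Edec}
|\Gamma^IE|\le C_A\la t+r\ra^{-1}\la t\ra^{-1/2},\qquad|I|\le2\le N-4.
\end{equation}

\textbf{Step 5. Decay of $n$.} As in \cite{Katayama,Dong}, we separate the free wave $n^0$ with data $(n_0,n_1)$. Let $\chi_j$, $j\ge0$, be a smooth dyadic partition of unity with $\la t+r\ra\sim2^j$ on the support of $\chi_j$, so that $|\Gamma^I\chi_j|\lesssim1$. Then
$$
n=n^0+\sum_j\Delta\phi_j,\qquad-\Box\phi_j=\chi_j|E|^2,\qquad(\phi_j,\del_t\phi_j)(0)=0.
$$
The bound for $n^0$ is the usual Klainerman-Sobolev inequality \cite{Hormander}. The $L^2$ norms in it, which involve two vector fields including the scaling field, are controlled by $A$ through Hardy's inequality.

By \eqref{unif} and \eqref{Edec},
$$
\int_0^\infty\|\Gamma^I(\chi_j|E|^2)\|\,dt\le C_A2^{-j/2},\qquad|I|\le4.
$$
For $|I|\le3$, \eqref{data} shows that $\|\del\del\Gamma^I\phi_j(0)\|\le C_A2^{-j}$. The energy inequality then gives $\|\del\del\Gamma^I\phi_j(t)\|\le C_A2^{-j/2}$, and \eqref{KS1} yields $|\Delta\phi_j|\le C_A2^{-j/2}\la t+r\ra^{-1}$. By Huygens' principle, $\phi_j$ vanishes unless $2^j\gtrsim\la t-r\ra$. Summing over $j$ proves \eqref{decay}.
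\end{proof}

\section{Travelling waves}\label{sec6}

Let $\Rc_\gamma$ be the multiplier with symbol $\big(\xi_1^2+\gamma^{-2}(\xi_2^2+\xi_3^2)\big)/|\xi|^2$. This symbol lies between $\xi_1^2/|\xi|^2$ and $1$. The equation below is of Davey-Stewartson type, and the variational argument is classical; compare \cite{Cip}.

\begin{lemma}
For each $\gamma\ge1$ there is a real Schwartz function $G\ne0$ with
\begin{equation}\label{DS}
-\Delta G+G=(\Rc_\gamma G^2)\,G .
\end{equation}
For each $k$, the norm $\|G\|_{H^k}$ is bounded independently of $\gamma$.
\end{lemma}
\begin{proof}
Let $B(G)=\int G^2\,\Rc_\gamma G^2dx$, and let $\beta$ be the supremum of $B$ on the unit sphere of $H^1$. The bounds on the symbol show that $\beta\sim1$ uniformly in $\gamma$.

A maximising sequence $G_j$ does not tend to zero in $L^4$. By Lions' lemma \cite{Lions}, a translated subsequence has a weak limit $G\ne0$. Put $g_j=G_j-G$ and $a=\|G\|_{H^1}^2$. By Rellich's theorem, $Gg_j\to0$ and $g_j^2\rightharpoonup0$ in $L^2$. Hence
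$$
\beta=B(G)+\lim B(g_j)\le\beta\big(a^2+(1-a)^2\big).
$$
This forces $a=1$, so $G$ is a maximiser, and $\beta^{-1/2}G$ solves \eqref{DS}.

The operators $\Rc_\gamma$ are uniformly bounded on $L^3$ and on $H^k$. So the right side of \eqref{DS} is uniformly bounded in $L^2$, which gives the bound in $H^2$. The higher norms follow by induction. Since the potential $\Rc_\gamma G^2$ tends to zero at infinity, $G$ and its derivatives decay exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $y=(\gamma(x_1-vt),x_2,x_3)$, and for a unit vector $e\in\RR^3$ define
$$
E=\gamma^{-1}G(y)\,e,\qquad n=-(\Rc_\gamma G^2)(y).
$$
On functions of $y$ we have $\Box=\Delta_y$ and $\Delta_x=\gamma^2\Delta_y\Rc_\gamma$. The wave equation in \eqref{KGZ} therefore holds, and the Klein-Gordon equation is \eqref{DS}.

For $\sigma\ge0$ we have $\|g(\gamma x_1,x_2,x_3)\|_{H^\sigma}\lesssim\gamma^{\sigma-1/2}\|g\|_{H^\sigma}$. Together with $\del_t=-v\del_1$, this gives the bound in $\Hc^s$. The function $E_0$ is Schwartz, and $\hat n_0$ is a Schwartz function times a symbol homogeneous of degree zero. Hence $A<\infty$.

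The norms $\|E(t)\|_{L^4}$ and $\|E(t)\|_{L^\infty}$ are constant, whereas free solutions of finite energy tend to zero in $L^4$. So scattering and \eqref{decay} fail. Finally, $\|L_2E(t)\|\ge t\|\del_2E_0\|-\|x_2E_1\|$, which contradicts \eqref{unif}.
\end{proof}

\section{Solutions in the energy space}\label{sec7}

In this section both components are treated with the group $S_0$ and with inhomogeneous frequencies $\lam\ge1$. The bounded operator $\la D\ra-D$ is moved to the right side of \eqref{first}. Let $\ell(\lam)=\log(2\lam)$. For an interval $I$ with $|I|\le1$ we put
$$
\|\Psi\|_{\lam,I}=\|\one_IP_{\le\lam}\Psi\|_{U^2_0},
$$
and we let $\Ic$ start at the left end point $t_I$ of $I$. This norm is monotone and subadditive in $I$.

We need the estimate of Joly, M\'etivier and Rauch \cite{JMR},
\begin{equation}\label{JMR}
\|\la D\ra^{-1}P_{\le\lam}\Psi\|_{L^2_IL^\infty}\lesssim\ell(\lam)^{1/2}\|\Psi\|_{\lam,I}.
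\end{equation}
To see it, it suffices to consider the real linear map $\phi\mapsto\re D^{-1}P_{\le\lam}S_0(t)\phi$. The kernel of $D^{-2}\cos(tD)$ is $\one_{|x|>|t|}/(4\pi|x|)$. So the kernel in the $TT^*$ argument is $O(\min(\lam,|t-s|^{-1}))$, and Schur's test applies.

Up to bounded Fourier multipliers acting outside, each term of $\Nc(\Psi,\Psi)$ has the form $g\,\la D\ra^{-1}\re u$, where $g$ is $n$ or a component of $\nabla E$.

\begin{lemma}
We have
\begin{multline}\label{key}
\big\|\Ic\one_IP_{\le\lam}(g\,\la D\ra^{-1}\re u)\big\|_{U^2_0}\\
\lesssim|I|^{1/2}\|g\|_{L^\infty_IL^2}\Big(\ell(\lam)^{1/2}\|u\|_{\lam,I}+\sum_{\mu>\lam}(\lam/\mu)^{2/3}\|u\|_{\mu,I}\Big),
\end{multline}
where the term with index $\mu$ is the contribution of $P_\mu u$.
\end{lemma}
\begin{proof}
The part with $P_{\le\lam}u$ is estimated in $L^1L^2$ by \eqref{JMR}. For $P_\mu u$ we use (F4), H\"older's inequality and the Strichartz estimates
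$$
\|P_{\le\lam}v\|_{L^3L^6}\lesssim\lam^{2/3}\|v\|_{V^2_0},\qquad\|\la D\ra^{-1}P_\mu u\|_{L^6_IL^3}\lesssim\mu^{-2/3}\|u\|_{\mu,I}.
$$
These follow from the estimates for free waves and (F2).
\end{proof}

We consider solutions of \eqref{first} and of its Galerkin approximations, in which $\Nc$ and the data are multiplied by $\one_{|\xi|\le\varrho}$. We let $\varrho=\infty$ stand for \eqref{first} itself.

\begin{proposition}\label{stab}
For $R\ge1$ there are $c_R,T_R\in(0,1]$ with the following properties. Let $\Psi,\Psi'$ be solutions on a common interval, with parameters $\varrho,\varrho'$, both bounded by $R$ in $L^\infty L^2$. Then
\begin{equation}\label{short}
\|\Psi\|_{\lam,I}\lesssim R\qquad\text{if }|I|\le c_R/\ell(\lam).
\end{equation}
Moreover, $e(t)=\sup_\lam\lam^{-1/2}\|P_{\le\lam}(\Psi-\Psi')(t)\|$ satisfies
\begin{equation}\label{yud}
e(t)\lesssim\Lambda^{1/4}e(0)+R\Lambda^{-1/4}\qquad\text{for }|t|\le T_R,\quad1\le\Lambda\le\tfrac12\min(\varrho,\varrho').
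\end{equation}
\end{proposition}
\begin{proof}
\textbf{Step 1.} Define
$$
\beta(\lam)=\sup_{\mu\ge\lam}\ (\lam/\mu)^{1/2}\sup_{|I|\le c_R/\ell(\mu)}\|\Psi\|_{\mu,I}.
$$
This is finite: the products in $\Nc$ are bounded in $L^\infty L^{3/2}$, so $\|\Psi\|_{\mu,I}\lesssim R^2\mu^{1/2}$ by Bernstein's inequality.

Let $|I|\le c_R/\ell(\lam)$ and $\mu\ge\lam$. Cutting $I$ into $O(\ell(\mu/\lam))$ pieces gives $\|\Psi\|_{\mu,I}\lesssim\ell(\mu/\lam)(\mu/\lam)^{1/2}\beta(\lam)$. Then \eqref{key} yields
$$
\|\Psi\|_{\lam,I}\lesssim R+Rc_R^{1/2}\beta(\lam).
$$
Since $(\lam/\mu)^{1/2}\beta(\mu)\le\beta(\lam)$, the same bound holds for $\beta(\lam)$ itself. For small $c_R$ we obtain \eqref{short}, and with it
\begin{equation}\label{short2}
\|\Psi\|_{\mu,I}\lesssim R\,\ell(\mu/\lam),\qquad\mu\ge\lam,\quad|I|\le c_R/\ell(\lam).
\end{equation}

\textbf{Step 2.} Let $\Phi=\Psi-\Psi'$, $|I|\le c_R/\ell(\Lambda)$, and $\delta=\sup_\lam\lam^{-1/2}\|\Phi\|_{\lam,I}$. By \eqref{short2}, the frequencies $\lam>\Lambda$ contribute $O(R\Lambda^{-1/2})$ to $\delta$. For $\lam\le\Lambda$ the Galerkin cutoffs do not affect the equation for $P_{\le\lam}\Phi$, and we apply \eqref{key} to three kinds of terms.

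If $\Phi$ is in the second factor, the bound is $O(Rc_R^{1/2}\lam^{1/2}\delta)$. If $P_{\le16\lam}\Phi$ is in the factor $g$, we get the same bound from \eqref{short2}. If $P_\mu\Phi$ with $\mu>16\lam$ is in $g$, only the frequencies comparable to $\mu$ in the second factor contribute. These terms sum to at most a constant times
$$
\sum_{\mu>16\lam}c_R^{1/2}\,\mu^{1/2}\delta\,(\lam/\mu)^{2/3}R\,\ell(\mu/\lam)\lesssim Rc_R^{1/2}\lam^{1/2}\delta .
$$
The linear term contributes $O(c_R\lam^{1/2}\delta)$. Hence, for small $c_R$,
$$
\sup_Ie\le\delta\le C\big(e(t_I)+R\Lambda^{-1/2}\big).
$$
We iterate this over $1+T_R\ell(\Lambda)/c_R$ intervals, and argue in the same way backwards in time. If $T_R$ is a small multiple of $c_R$, the total loss is $O(\Lambda^{1/4})$. This proves \eqref{yud}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Uniqueness follows from \eqref{yud} by letting $\Lambda\to\infty$.

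The Galerkin equations are ordinary differential equations in $L^2$, and they conserve $\Ec$. We have
\begin{equation}\label{coer}
\|\Psi\|^2\lesssim|\Ec|+\|E\|_{L^4}^4,\qquad\|E(t)-E(0)\|_{L^4}^4\lesssim|t|\sup_{|s|\le|t|}\|\Psi(s)\|^4,
\end{equation}
where the second bound follows from $\|f\|_{L^4}^4\lesssim\|f\|\|\nabla f\|^3$. By continuity, the approximations are uniformly bounded on an interval $[-T,T]$ which depends only on the norm of the data.

After decreasing $T$, \eqref{yud} shows that they are Cauchy in $C([-T,T];H^{-1})$. So $E$ converges in $C([-T,T];L^4)$. The limit is a solution, and $\Ec(t)\le\Ec(0)$ by weak lower semicontinuity. Solving backwards from time $t$ and using uniqueness, we get $\Ec(t)=\Ec(0)$.

Suppose that times $t_j$ converge and that initial data converge in $L^2$. By \eqref{yud} and the equation, the solutions $\Psi_j(t_j)$ converge in $H^{-1}$ and weakly in $L^2$. The cubic part of the energy therefore converges. By conservation, so does the quadratic part, and the convergence in $L^2$ is strong. This proves continuity in time and continuous dependence. For small data, \eqref{coer} and $H^1\subset L^4$ give the uniform bound, and hence global existence.

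It remains to propagate $H^\sigma$ regularity for $\sigma=s-1>1/2$. We argue as in \cite{BG}. Let $M$ be $2$ plus the supremum of $\|\Psi\|_{H^\sigma}$ on an interval $[0,T']$, $T'\le1$, on which it is finite. By \eqref{JMR}, \eqref{short} and Bernstein's inequality,
$$
\int_0^{T'}\|\la D\ra^{-1}\Psi\|_{L^\infty}dt\le C_R(1+T'\log\Lambda)+C\Lambda^{1/2-\sigma}M .
$$
Choose $\Lambda^{\sigma-1/2}\sim M$. Then \eqref{prod} and Gronwall's inequality give $M\le2+C\|\Psi(0)\|_{H^\sigma}M^{CT'}$, with $C$ depending only on $R$ and $\sigma$. This bounds $M$ when $CT'\le1/2$. Iterating, we find that the regularity persists on the whole interval of existence.
\end{proof}

\end{document}
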